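# A short proof of the Knopf–Liu bulk–surface theorem without elliptic regularity theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knopf and Liu proved well-posedness and $H^{k+2}$ regularity for a Poisson equation coupled to a Laplace–Beltrami equation through the condition $K\partial_nu=\alpha v-u$. We give a short proof that quotes no regularity theorem, uses no fractional Sobolev space, and treats all $K\ge0$ and all $k$ at once. The solution, composed with a flow tangent to the boundary, equals $A_t^{-1}F_t$, where $A_t$ and $F_t$ are $k+1$ times differentiable in $t$. This gives all tangential derivatives in one step. It also gives an elliptic estimate whose constant is independent of the coupling parameters.

## 1. The theorem

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain with boundary $\Gamma$. For $K\ge0$ and $\alpha\in\mathbb R$, consider
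$$
-\Delta u=f\ \text{ in }\Omega,\qquad
-\Delta_\Gamma v+\alpha\partial_nu=g\ \text{ on }\Gamma,\qquad
K\partial_nu=\alpha v-u\ \text{ on }\Gamma. \tag{1}
$$

Write $\mathcal H^j=H^j(\Omega)\times H^j(\Gamma)$, with norm $\|\cdot\|_j$, and let $(\cdot,\cdot)$ be the inner product of $\mathcal H^0$. For $U=(u,v)$ put $[U]=\alpha v-u|_\Gamma$. Set
$$
V=\mathcal H^1,\ \ \sigma=1/K\quad\text{if }K>0,\qquad\quad
V=\{U\in\mathcal H^1:[U]=0\},\ \ \sigma=0\quad\text{if }K=0.
$$
The space $V$ carries the norm $\|\cdot\|_1$. For $U=(u,v)$ and $W=(\zeta,\xi)$ in $V$, define
$$
a(U,W)=\int_\Omega\nabla u\cdot\nabla\zeta+\int_\Gamma\nabla_\Gamma v\cdot\nabla_\Gamma\xi+\sigma\int_\Gamma[U][W],
\qquad |U|_a=a(U,U)^{1/2}.
$$
A *weak solution* with data $F\in V^*$ is a $U\in V$ such that $a(U,W)=\langle F,W\rangle$ for all $W\in V$.

The constant pair $e=(\alpha,1)\in V$ satisfies $a(e,\cdot)=0$, so solvability requires $\langle F,e\rangle=0$. To normalize solutions, fix $\beta\in\mathbb R$ and put
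$$
m(U)=\beta\int_\Omega u+\int_\Gamma v,\qquad\text{assuming}\quad m(e)=\alpha\beta|\Omega|+|\Gamma|\ne0.
$$
If $\alpha=0$, we assume that $\Gamma$ is connected.

**Theorem** ([KL, Theorem 3.3], with sharper constants). *Let $F\in V^*$ satisfy $\langle F,e\rangle=0$.*

**(a)** *There is exactly one weak solution $U=SF$ with $m(U)=0$. The operator $S$ is linear and injective, and*
$$\|SF\|_1\le C(\Omega,\alpha,\beta)\,(1+K)\,\|F\|_{V^*}.$$

**(b)** *Let $k\ge0$ be an integer, let $\Omega$ be of class $C^{k+2}$, and let $F=(f,g)\in\mathcal H^k$. Then $U\in\mathcal H^{k+2}$, the equations (1) hold almost everywhere, and*
$$\|U\|_{k+2}\le C(\Omega,k)\big(\|F\|_k+\|U\|_0\big). \tag{2}$$
*In particular, $\|SF\|_{k+2}\le C(\Omega,\alpha,\beta,k)\,(1+K)\,\|F\|_k$.*

**(c)** *If $\Omega$ is of class $C^\infty$ and $F\in\mathcal H^k$ for all $k$, then $U\in C^\infty(\overline\Omega)\times C^\infty(\Gamma)$.*

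The statement makes explicit two points that are implicit in [KL]. Both are necessary.

*Connectedness.* The proof of [KL, Lemma A.1] treats $\Gamma$ as connected. We need this only when $\alpha=0$. In that case uniqueness fails for disconnected $\Gamma$: take $F=0$ and $U=(0,v)$, with $v\neq0$ locally constant and of mean zero.

*Data.* In [KL] the data lie in $(\mathcal H^1)^*$ and are regarded as elements of $V^*$. Injectivity must be read in $V^*$, because for $K=0$ the nonzero functional $W\mapsto\int_\Gamma[W]$ on $\mathcal H^1$ vanishes on $V$. Distinct data in $\mathcal H^0$ remain distinct in $V^*$. Indeed, $V$ contains the pairs
$$
(\varphi,0),\ \ \varphi\in C_c^\infty(\Omega),\qquad\text{and}\qquad(\alpha\varphi,\varphi|_\Gamma),\ \ \varphi\in C^\infty(\mathbb R^d), \tag{3}
$$
whose span is dense in $\mathcal H^0$.

## 2. Earlier proofs and what is new

Knopf and Liu obtain (a) from the Lax–Milgram lemma and a bulk–surface Poincaré inequality, which they prove by contradiction. For (b) they run two different bootstraps, each followed by an induction on $k$.

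- For $K>0$ they use the regularity theorems for the Laplace–Beltrami equation and for the Neumann problem.
- For $K=0$ they use $H^{3/2}$ regularity for the Dirichlet problem, an endpoint trace theorem giving $\partial_nu\in L^2(\Gamma)$, an inverse trace theorem, Laplace–Beltrami regularity, and Dirichlet regularity once more.

This is the simplest earlier proof of the full theorem that I know. The later $L^p$ theory in [KS, Appendix] starts from this theorem, and [St, Section 4] treats variable coefficients. Related problems had been studied before: Robin coupling with zeroth-order terms in [ER], and the Ventcel problem, corresponding to $K=0$ and $\alpha=1$, in [KCDQ]. A short compact-perturbation argument gives second-order regularity for planar Ventcel problems in [CLNV, Section 3]. It too rests on scalar regularity theory.

**What is new** is the proof in Sections 3 and 4.

1. All the regularity and fractional trace theorems listed above, both bootstraps, and both inductions on $k$ are replaced by one lemma and the usual recovery of normal derivatives from $-\Delta u=f$.
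2. The regularity argument does not distinguish $K=0$ from $K>0$. It never needs to give a meaning to $\partial_nu$ before $u\in H^2$ is known.
3. The constant in (2) is independent of $K$, $\alpha$ and $\beta$, at no extra cost. The bootstrap in [KL] produces negative powers of $K$ as $K\downarrow0$.

We use only the following standard facts:

- the Riesz representation theorem and the smoothness of operator inversion;
- the fact that a $C^r$ vector field, $r\ge1$, has a $C^r$ flow;
- density of smooth functions, change of variables, Green's formulas in $H^2$, and Sobolev embedding;
- the trace inequality $\|u\|_{L^2(\Gamma)}\le C\|u\|_{H^1(\Omega)}$;
- Poincaré's inequality for functions of mean zero on $\Omega$ or on a connected $\Gamma$, and Friedrichs' inequality $\|u\|_{H^1(\Omega)}\le C(\|\nabla u\|_{L^2(\Omega)}+\|u\|_{L^2(\Gamma)})$.

**Credit for the method.** Deducing regularity from smooth dependence on an artificial parameter is Angenent's parameter trick [A]. It was developed for localized translations in [EPS] and on manifolds in [Sh]. Pulling back a variational problem, and differentiating the data in a dual space, is standard in shape calculus [HP, Chapter 5]. Treating tangential derivatives before normal ones goes back to Nirenberg [N]. The observation used here is that a tangential flow acts on $u$ and $v$ simultaneously and preserves the coupling, so these ideas apply directly in the energy space of (1).

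## 3. Proof of (a)

For $U\in V$ put $R=(1+K)^{1/2}|U|_a$. The $L^2$ norms of $\nabla u$, $\nabla_\Gamma v$ and $[U]$ are at most $R$. These three functions do not change when $U$ is replaced by $(u_0,v_0)=U-ce$ with $c\in\mathbb R$.

- If $\alpha\ne0$, choose $c$ with $\int_\Omega u_0=0$. Poincaré's inequality bounds $u_0$, and the trace inequality then bounds $v_0=(u_0+[U])/\alpha$.
- If $\alpha=0$, choose $c$ with $\int_\Gamma v_0=0$. Poincaré's inequality bounds $v_0$, and Friedrichs' inequality bounds $u_0$, whose trace is $-[U]$.

In both cases $\|U-ce\|_1\le CR$. If $m(U)=0$, then $c=-m(U-ce)/m(e)$, and therefore
$$
\|U\|_1^2\le C(\Omega,\alpha,\beta)\,(1+K)\,a(U,U). \tag{4}
$$

Every class in
$$E=V/\mathbb Re$$
has exactly one representative in $\ker m$. Since $a$ is bounded on $V$, (4) shows that $E$ is a Hilbert space with inner product $a$. We always give $E$ the norm $|\cdot|_a$.

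As $\langle F,e\rangle=0$, we have $F\in E^*$, and the Riesz theorem gives existence and uniqueness. Inserting $a(U,U)=\langle F,U\rangle$ in (4) gives the estimate. Finally, $F=a(SF,\cdot)$, so $S$ is injective. ∎

## 4. Proof of (b) and (c)

Assume the hypotheses of (b), and put $N=\|F\|_k+\|U\|_0$. Since $a(U,U)=(F,U)$, we have $|U|_a\le N$. No constant in this section depends on $K$, $\alpha$ or $\beta$.

Let $X\in C_c^{k+1}(\mathbb R^d;\mathbb R^d)$ be tangent to $\Gamma$. Its flow $\Phi_t$ preserves $\Gamma$ and $\Omega$. For $W=(\zeta,\xi)$ write
$$
W\circ\Phi_t=(\zeta\circ\Phi_t,\ \xi\circ\Phi_t),\qquad XW=(X\cdot\nabla\zeta,\ X\cdot\nabla_\Gamma\xi).
$$
Since $[W\circ\Phi_t]=[W]\circ\Phi_t$ and $e\circ\Phi_t=e$, the flow acts on $V$ and on $E$.

**Lemma.** *The curve $t\mapsto U\circ\Phi_t\in E$ is $C^{k+1}$ near $t=0$. Its derivatives at $0$ of order at most $k+1$ have norm at most $C(\Omega,k,X)\,N$.*

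**Proof.** For $Z,W\in E$ define
$$
\langle A_tZ,W\rangle=a(Z\circ\Phi_{-t},W\circ\Phi_{-t}),\qquad
\langle F_t,W\rangle=(F,W\circ\Phi_{-t}).
$$
Testing the weak equation with $W\circ\Phi_{-t}$ gives
$$
A_t(U\circ\Phi_t)=F_t. \tag{5}
$$

*The operator.* For $M\in\{\Omega,\Gamma\}$ and $x\in M$, let $P$ be the restriction of $D\Phi_t(x)$ to the tangent space $T_xM$. Put $J_t^M=\det(P^*P)^{1/2}$ and $B_t^M=J_t^M(P^*P)^{-1}$. For $Z=(z,w)$, a change of variables gives
$$
\langle A_tZ,W\rangle=\int_\Omega B_t^\Omega\nabla z\cdot\nabla\zeta+\int_\Gamma B_t^\Gamma\nabla_\Gamma w\cdot\nabla_\Gamma\xi+\sigma\int_\Gamma J_t^\Gamma[Z][W].
$$
By Cauchy–Schwarz, any form of this shape has norm on $E\times E$ at most the largest supremum norm of its three coefficients.

The right side of $\partial_tD\Phi_t=(DX\circ\Phi_t)D\Phi_t$ is $C^k$ in $(t,x)$. So $D\Phi_t$, $J_t^M$ and $B_t^M$ are $C^{k+1}$ in $t$ in the supremum norm. Hence $t\mapsto A_t\in\mathcal L(E,E^*)$ is $C^{k+1}$, and its derivatives at $0$ are bounded by $C$.

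*The data.* If $W\in\mathcal H^j$ with $0\le j\le k+1$, then $t\mapsto W\circ\Phi_t\in\mathcal H^0$ is $C^j$, with $i$-th derivative $(X^iW)\circ\Phi_t$. For $C^j$ functions this is the chain rule. It extends by density, because composition with $\Phi_t$ is bounded on $\mathcal H^0$, locally uniformly in $t$.

Taking $j=1$ and changing variables, we get
$$
\frac{d}{dt}\langle F_t,W\rangle=-\big(F,(XW)\circ\Phi_{-t}\big)=-(G_t,XW),
\qquad G_t=\big(J_t^\Omega\,f\circ\Phi_t,\ J_t^\Gamma\,g\circ\Phi_t\big).
$$
Taking $j=k$ shows that $t\mapsto G_t\in\mathcal H^0$ is $C^k$, with derivatives at $0$ bounded by $C\|F\|_k$. The operator $X:E\to\mathcal H^0$ has norm at most $\sup|X|$, and $\|F_0\|_{E^*}=|U|_a\le N$. Thus
$$F_t=F_0-X^*\int_0^tG_s\,ds$$
is $C^{k+1}$ in $E^*$, with derivatives at $0$ bounded by $CN$.

*Conclusion.* The operator $A_0$ is the Riesz isometry of $E$. So $A_t^{-1}$ exists and is $C^{k+1}$ near $0$. Its derivatives at $0$ are bounded by $C$, by repeated use of $(A_t^{-1})'=-A_t^{-1}A_t'A_t^{-1}$. By (5), $U\circ\Phi_t=A_t^{-1}F_t$, and the lemma follows. ∎

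It remains to choose $X$ so that its flow is locally a translation. We use the following elementary observation.

> $(*)$ Let $w$ be square integrable, and suppose that $t\mapsto w(\cdot+th)\in L^2(Q)$ is defined and $C^j$ near $0$. Its $j$-th derivative at $0$ is the distribution $\partial_h^jw$, as one sees by pairing with a test function. Hence $\partial_h^jw\in L^2(Q)$. By polarization, each mixed derivative of order $j$ along a linear subspace is a fixed finite combination of the operators $\partial_h^j$ with $h$ in that subspace.

**Step 1: the interior.** Take $X=\chi h$, where $h\in\mathbb R^d$ and $\chi\in C_c^\infty(\Omega)$ equals $1$ near a closed cube $\overline Q\subset\Omega$. On $Q$, the flow is translation by $th$ for small $t$. The lemma and $(*)$, applied to $\nabla u$, give $\|u\|_{H^{k+2}(Q)}\le CN$. So $u\in H^{k+2}_{\rm loc}(\Omega)$. Testing with the first family in (3) gives $-\Delta u=f$.

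**Step 2: tangential derivatives.** Near a boundary point, after a rigid motion, $\Omega$ is given by $x_d>\gamma(x')$ with $\gamma\in C^{k+2}$. Use the coordinates $y=(x',x_d-\gamma(x'))$, keeping the names $u,v,f$. Let $Q$ be a small $y$-cube centred at the point, and put $Q^+=Q\cap\{y_d>0\}$ and $Q'=Q\cap\{y_d=0\}$.

Choose a smooth cutoff $\chi$, supported in the chart and equal to $1$ near $\overline Q$. For $h\in\mathbb R^{d-1}$, the field
$$X(x)=\chi(x)\,\big(h,\ h\cdot\nabla\gamma(x')\big)$$
is $C^{k+1}$ and tangent to $\Gamma$. On $Q$ its flow is $y\mapsto y+t(h,0)$ for small $t$. The lemma and $(*)$, applied to $\nabla_yu$ and $\nabla_{y'}v$, give
$$
\|\partial_{y'}^\nu\nabla_yu\|_{L^2(Q^+)}+\|\partial_{y'}^\nu\nabla_{y'}v\|_{L^2(Q')}\le CN\qquad(|\nu|\le k+1). \tag{6}
$$
In particular, $\|v\|_{H^{k+2}(Q')}\le CN$.

**Step 3: normal derivatives.** In the $y$-coordinates, $-\Delta u=f$ reads
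$$
\partial_d^2u=\frac{-f-\Delta_{y'}u+2\nabla\gamma\cdot\nabla_{y'}\partial_du+(\Delta\gamma)\,\partial_du}{1+|\nabla\gamma|^2}. \tag{7}
$$
The coefficients are $C^k$, and $u\in H^{k+2}_{\rm loc}(Q^+)$ by Step 1. So (7) may be differentiated $k$ times.

We claim that $\|\partial^\mu u\|_{L^2(Q^+)}\le CN$ for $|\mu|\le k+2$. For $\mu_d\le1$ this follows from (6) and $\|U\|_0\le N$. For $\mu_d\ge2$, apply $\partial_{y'}^{\mu'}\partial_d^{\mu_d-2}$ to (7), where $\mu=(\mu',\mu_d)$. The right side then contains only derivatives of $f$ of order at most $k$, and derivatives of $u$ of order at most $k+2$ with fewer than $\mu_d$ differentiations in $y_d$. The claim follows by induction on $\mu_d$.

Finitely many of these interior and boundary cubes cover $\overline\Omega$. Hence $U\in\mathcal H^{k+2}$ and (2) holds. The last estimate in (b) follows from (2) and (a).

**Step 4: the boundary equations.** By Green's formulas and $-\Delta u=f$, the weak equation becomes
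$$
\int_\Gamma\Big(\zeta\,\partial_nu-(\Delta_\Gamma v+g)\,\xi+\sigma[U][W]\Big)=0\qquad(W\in V).
$$
The second family in (3) gives $-\Delta_\Gamma v+\alpha\partial_nu=g$. If $K>0$, the pairs $(\varphi,0)$ with $\varphi\in C^\infty(\mathbb R^d)$ give $K\partial_nu=[U]$. If $K=0$, this equation is part of the definition of $V$. This proves (b).

Part (c) follows from (b) by Sobolev embedding. ∎

## 5. Complements

The proof of the theorem is complete and does not depend on this section.

### 5.1. The factor $1+K$ is sharp

For $K>0$ and $F\in\mathcal H^0$, testing with $(1,0)$ gives $\int_\Gamma[U]=-K\int_\Omega f$. Hence $\|SF\|_1\ge c(\Omega,\alpha)\,K\,|\int_\Omega f|$ with $c>0$.

### 5.2. If scalar regularity theory is taken for granted

A reader who prefers to quote scalar theory, as [KL] does, can also avoid both bootstraps. The following argument extends the idea of [CLNV] to all $d$, $k$, $K$ and $\alpha$. It gives (b) with a constant depending on the parameters, as in [KL].

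It uses two classical facts for $C^{k+2}$ domains (see [GT, Theorems 8.8 and 8.10] and [G, Chapter 2]):

- The map $1-\Delta_\Gamma:H^{k+2}(\Gamma)\to H^k(\Gamma)$ is bijective.
- For $K\ge0$, $f\in H^k(\Omega)$ and $w\in H^{k+2}(\Gamma)$, the problem $-\Delta u=f$, $K\partial_nu+u=w$ has a unique solution in $H^{k+2}(\Omega)$.

Let $D=\{U\in\mathcal H^{k+2}:K\partial_nu=[U]\}$. Solving first for $v$ and then for $u$ shows that $U\mapsto(-\Delta u,\,v-\Delta_\Gamma v)$ is an isomorphism $D\to\mathcal H^k$. The operator
$$TU=(-\Delta u,\ -\Delta_\Gamma v+\alpha\partial_nu)$$
differs from it by $U\mapsto(0,\alpha\partial_nu-v)$. This map is compact, since it factors through $H^{k+1/2}(\Gamma)$. So $T$ is Fredholm of index zero.

Green's formulas give $(TU,W)=a(U,W)$ for $W\in V$. Thus $\ker T=\mathbb Re$, and the range of $T$ lies in the hyperplane $\{F\in\mathcal H^k:(F,e)=0\}$. Having codimension one, the range equals this hyperplane. Hence $T$ maps $D\cap\ker m$ isomorphically onto it. By uniqueness in (a), the inverse is $S$.

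### 5.3. The other theorems of [KL]

These follow from the theorem by composition and the spectral theorem, as in [KL].

*Second-order eigenvalues* [KL, Theorem 4.4]. Take $\beta=\alpha$. Then $S$ maps $e^\perp\subset\mathcal H^0$ into itself and is compact by Rellich's theorem. It is symmetric and positive definite, because $(SF,G)=a(SF,SG)$. So $e^\perp$ has an orthonormal basis of solutions of $U=\lambda SU$, with $0<\lambda_1\le\lambda_2\le\dots\to\infty$.

*The fourth-order problem* [KL, Theorem 5.2]. Let $L\ge0$, and let hats denote the objects obtained by replacing $(K,\alpha,\beta)$ with $(L,\beta,\alpha)$. Assume that $\Gamma$ is connected if $\alpha\beta=0$. Put $Y=\{F\in\hat V^*:\langle F,\hat e\rangle=0\}$.

By [KL, Definition 5.1], a weak solution for $F\in Y$ is a normalized weak solution of (1) with data $\hat SF$. These data are admissible, since $(\hat SF,e)=\hat m(\hat SF)=0$. So the unique solution is $S\hat SF$. Applying the theorem twice shows that $S\hat S$ is bounded:

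- from $Y$ to $\mathcal H^1$ on Lipschitz domains;
- from $Y$ to $\mathcal H^{k+2}$ on $C^{k+2}$ domains, for $k=0,1$;
- from $Y\cap\mathcal H^k$ to $\mathcal H^{k+4}$ on $C^{k+4}$ domains, for all $k\geq0$.

*Fourth-order eigenvalues* [KL, Theorem 6.4]. The space $Y$ is a Hilbert space under $(F,G)_*=\hat a(\hat SF,\hat SG)$. The operator $S\hat S$ is compact and injective on $Y$, and
$$(S\hat SF,G)_*=(S\hat SF,\hat SG)=a(S\hat SF,S\hat SG).$$
So it is symmetric and positive definite, and the spectral theorem applies again.

## References

[A] S. B. Angenent, *Nonlinear analytic semiflows*, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91–107.

[CLNV] S. Creo, M. R. Lancia, A. Nazarov, P. Vernole, *On two-dimensional nonlocal Venttsel' problems in piecewise smooth domains*, arXiv:1702.06324.

[EPS] J. Escher, J. Prüss, G. Simonett, *A new approach to the regularity of solutions for parabolic equations*, in: Evolution Equations, Lecture Notes in Pure and Appl. Math. 234, Dekker, 2003, 167–190.

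[ER] C. M. Elliott, T. Ranner, *Finite element analysis for a coupled bulk–surface partial differential equation*, IMA J. Numer. Anal. 33 (2013), 377–402.

[G] P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[HP] A. Henrot, M. Pierre, *Shape Variation and Optimization*, European Mathematical Society, 2018.

[KCDQ] T. Kashiwabara, C. M. Colciago, L. Dedè, A. Quarteroni, *Well-posedness, regularity, and convergence analysis of the finite element approximation of a generalized Robin boundary value problem*, SIAM J. Numer. Anal. 53 (2015), 105–126.

[KL] P. Knopf, C. Liu, *On second-order and fourth-order elliptic systems consisting of bulk and surface PDEs: Well-posedness, regularity theory and eigenvalue problems*, Interfaces Free Bound. 23 (2021), 507–533; arXiv:2008.00895.

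[KS] P. Knopf, J. Stange, *Strong well-posedness and separation properties for a bulk-surface convective Cahn–Hilliard system with singular potentials*, arXiv:2407.14089.

[N] L. Nirenberg, *Remarks on strongly elliptic partial differential equations*, Comm. Pure Appl. Math. 8 (1955), 649–675.

[Sh] Y. Shao, *A family of parameter-dependent diffeomorphisms acting on function spaces over a Riemannian manifold and applications to geometric flows*, arXiv:1309.2043.

[St] J. Stange, *Well-posedness and long-time behavior of a bulk-surface Cahn–Hilliard model with non-degenerate mobility*, arXiv:2507.16508.
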